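\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tabularx}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jxi}{\langle\xi\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[A short proof of the logarithmic criterion]{A Short Proof of the
Logarithmic Criterion for Hypoellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Akhunov and Korobenko states that if $L=L_1(x)+g(x)L_2(y)$ is
hypoelliptic and has a spectral profile of order $p$, then $L_2$ satisfies a
superlogarithmic estimate of order $p$. We prove it in about one page, for
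every $p>0$ and in all dimensions. Hypoellipticity shows that a single
function of $L_2$ is locally smoothing. This bounds the Fourier tails of a
function by its spectral tails, and one integration gives the estimate. No
Littlewood--Paley decomposition, Sobolev embedding or interpolation lemma is
needed, and the profile is used on only one box.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns how degenerate an operator $L$ can be if solutions of
$Lu=f$ are to be smooth wherever $f$ is. H\"ormander's bracket condition
\cite{Hor67} guarantees this property, but Fedi\u{\i} \cite{Fed71} showed that
it can persist when coefficients vanish to infinite order. In that regime,
degeneracy is measured by the following estimate, which goes back to Morimoto
\cite{Mor87}. We write $\jxi=(e^2+|\xi|^2)^{1/2}$, take the Fourier transform
to be unitary, and denote the $L^2$ norm by $\norm{\cdot}$.

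\begin{defn}[Superlogarithmic estimate]\label{def:superlog}
An operator $L_2$ on $\R^m$ satisfies the superlogarithmic estimate of order
$p>0$ near $0$ if $0$ has a neighborhood $V$ with the following property. For
each compact $K\subset V$ and each $\eps>0$ there is $C_{\eps,K}$ such that
\begin{equation}\label{superlog}
 \norm{(\log\jxi)^p\hat u}^2\le \eps\,\mathrm{Re}(L_2u,u)+C_{\eps,K}\norm{u}^2,
 \qquad u\in C_0^\infty(K).
\end{equation}
\end{defn}

Whether such an estimate is necessary depends on the other variables present.
The operator $L_F=-\partial_y^2-e^{-|y|^{-\alpha}}\partial_z^2$ is hypoelliptic
for every $\alpha>0$ \cite{Fed71}, while $-\partial_x^2+L_F$ is hypoelliptic
only for $\alpha<1$ \cite{KS85}. Morimoto \cite{Mor87} and Hoshiro \cite{Hos87}
proved that, for symmetric $L_2$, hypoellipticity of $-\partial_x^2+L_2$ forces
\eqref{superlog} with $p=1$.

Akhunov and Korobenko extended this to operators
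\begin{equation}\label{L}
 L=L_1+g(x)L_2,\qquad x\in\R^n,\quad y\in\R^m,
\end{equation}
where
\begin{align*}
 L_1&=-\sum_{j,k=1}^n a_{jk}(x)\partial_{x_j}\partial_{x_k}
       +\sum_{j=1}^n a_j(x)\partial_{x_j}+a_0(x),\\
 L_2&=-\sum_{j,k=1}^m \partial_{y_j}\,b_{jk}(y)\,\partial_{y_k}+b_0(y).
\end{align*}
All coefficients are real and smooth, $g\ge0$, and the matrices $(a_{jk})$ and
$(b_{jk})$ are symmetric and nonnegative. They treated one-dimensional elliptic
$L_1$ in \cite{AK24}. In \cite{AK26} they obtained a criterion for all $n$ and
$p$: hypoellipticity of $L$ implies \eqref{superlog} whenever
$(L_1+\lambda g)v=0$ has solutions with $v(0,\lambda)=1$ that grow at most
exponentially in $\lambda^{1/(2p)}$. We give a simpler proof of that criterion.

Here is the idea. Let $E_\lambda$ be the spectral resolution of a positive
self-adjoint extension of $L_2$. The energy is an integral of spectral tails:
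\[
 (L_2u,u)=\int_0^\infty\norm{(1-E_\lambda)u}^2\,d\lambda .
\]
In the same way, the left side of \eqref{superlog} is an integral of Fourier
tails, so it is enough to compare the two tails at each level $\lambda$.
Hypoellipticity makes $E_\lambda u$ locally smooth, and its contribution to the
Fourier tail is then an error that is integrable in $\lambda$.
Table~\ref{table} compares this argument with that of \cite{AK26}, the only
other proof of the full criterion known to us.

\begin{table}[ht]
\caption{The steps of the two proofs}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{tabularx}{\textwidth}{|l|X|X|}
\hline
\textbf{Step} & \textbf{In \cite{AK26}} & \textbf{Here}\\ \hline
Null solutions & On boxes shrinking with $\eps$ & On one box\\ \hline
Sobolev bound & Closed graph on the space of null solutions, then Sobolev
embedding & Closed graph for one operator on $L^2_y$\\ \hline
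Decomposition & Littlewood--Paley calculus adapted to $L_2$ &
$1=E_\lambda+(1-E_\lambda)$\\ \hline
Summation & Interpolation lemma for two weighted series & Tonelli's theorem\\
\hline
\end{tabularx}
\end{table}

The ingredients are not new. We take from \cite{AK24,AK26} the idea of
inserting $L_2$ into the profile and applying the closed graph theorem. As
explained in \cite{AK24}, it descends from \cite{Mor87,Hos87} and from
M\'etivier \cite{Met78}. Playing an arbitrarily high Sobolev order against a
fixed exponential growth rate is a familiar way to disprove hypoellipticity;
see for instance \cite{Hos88}. Cutting at a variable level and integrating is
the Marcinkiewicz, or real interpolation, argument. Chemin and Xu \cite{CX97}
and Rumin \cite{Rum10} use it with frequency and spectral cutoffs to prove
Sobolev inequalities. Our contribution is to reduce the criterion, by these
means, to the single inequality \eqref{tails} below.

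\subsection{Organization of the paper}
Section~\ref{sec:main} states the criterion. Its whole proof is in
Sections~\ref{sec:low} and~\ref{sec:high}, which can be read directly after the
statement. For completeness, Sections~\ref{sec:appl} and~\ref{sec:profiles}
recover the elliptic and parabolic applications of \cite{AK26}.
Appendix~\ref{app} is a supplement that the main proof does not use. It shows
that a normalization made in \cite{AK26} can be dropped.

\section{Main criterion}\label{sec:main}

We work near the origin and use the same notion of hypoellipticity as
\cite{AK26}.

\begin{defn}\label{def:hypo}
$L$ is \emph{hypoelliptic near the origin} if, given a neighborhood $\Omega$ of
the origin and $F\in C^\infty(\Omega)$, there is a neighborhood
$\Omega'\Subset\Omega$ of the origin on which all solutions
$w\in\mathcal D'(\Omega)$ of $Lw=F$ are smooth.
\end{defn}

Only $F=0$ will be used. Fix an open cube $Q\subset\R^m$ centered at $0$.
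Replacing $(L_1,L_2)$ by $(L_1-cg,L_2+c)$, with $c$ constant, changes neither
$L$ nor the validity of \eqref{superlog}. As in \cite{AK26}, we use this
freedom before introducing profiles, and arrange that
\begin{equation}\label{positive}
 (L_2u,u)\ge\norm{u}^2,\qquad u\in C_0^\infty(Q).
\end{equation}
Write $Q_r=(-r,r)^n$ and $\gamma=\frac1{2p}$.

\begin{defn}\label{def:profile}
A \emph{spectral profile of order $p>0$} is a function $v(x,\lambda)$ on
$Q_r\times[1,\infty)$, for some $r>0$, that is continuous in $x$ and Borel in
$\lambda$ (hence jointly Borel), and satisfies
\begin{gather}
 (L_1+\lambda g)v(\cdot,\lambda)=0\ \text{ in }\mathcal D'(Q_r),
 \qquad v(0,\lambda)=1,\label{profile}\\
 |v(x,\lambda)|\le Ce^{A\lambda^\gamma}\label{growth}
\end{gather}
for all $x\in Q_r$ and $\lambda\ge1$, with some constants $A,C>0$.
\end{defn}

The definition in \cite{AK26} asks for more: joint continuity, and
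\eqref{growth} with $A=c_0r$ for every small $r$. The following statement
therefore contains \cite[Theorem 4]{AK26}.

\begin{thm}[Logarithmic criterion]\label{thm:main}
If $L$ is hypoelliptic near the origin and has a spectral profile of order
$p>0$, then $L_2$ satisfies the superlogarithmic estimate of order $p$ near
$0$.
\end{thm}

In particular, the neighborhood $V$ on which \eqref{superlog} holds does not
depend on $\eps$.

\section{Applications of the criterion}\label{sec:appl}

The three cases below are Theorems 5--7 of \cite{AK26}. In the last two, we
write $t=x_n$ and $x'=(x_1,\dots,x_{n-1})$.

\begin{coro}\label{coro}
Let $L$ be hypoelliptic near the origin. Then $L_2$ satisfies the
superlogarithmic estimate near $0$
\begin{enumerate}
\item of order $1$, if $L_1$ is uniformly elliptic;
\item of order $1$, if $n\ge2$ and $L_1-\partial_t$ is a uniformly elliptic
operator in $x'$, with coefficients depending on $(x',t)$;
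\item of order $\frac12$, if $n=1$ and $L_1=\partial_t+a_0(t)$.
\end{enumerate}
\end{coro}

The normalization \eqref{positive} alters $L_1$ only through $a_0$, so it
preserves each class. By Theorem~\ref{thm:main}, it suffices to construct the
profiles.

\section{Elliptic and parabolic $L_1$}\label{sec:profiles}

\begin{proof}[Proof of Corollary \ref{coro}]
In case (3), take
$v(t,\lambda)=\exp\bigl(-\int_0^t(a_0+\lambda g)\,dt'\bigr)$.

We treat (1) and (2) together, following the barrier method of \cite{AK26}. In
case (1), let $D=\{|x|<\rho\}$ and $\Gamma=\partial D$. In case (2), let
$D=\{|x'|<\rho,\ |t|<\rho\}$ and let $\Gamma$ be its parabolic boundary. Put
$h=1-Mx_1^2$. Since $L_1h(0)=2Ma_{11}(0)+a_0(0)$, we can choose $M$ large and
then $\rho$ small so that $L_1h\ge0$ and $0<h\le1$ on $\overline D$. The
operator
\[
 P_\lambda z=h^{-1}(L_1+\lambda g)(hz)
\]
is uniformly elliptic or parabolic, has smooth coefficients, and has
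zero-order coefficient $h^{-1}L_1h+\lambda g\ge0$. Two classical facts
therefore apply \cite[Chapters 3 and 6]{GT}, \cite[Chapters 2 and 3]{Fri}.
\begin{itemize}
\item The problem $P_\lambda z=0$ in $D$, $z=1$ on $\Gamma$, has a classical
solution $z_\lambda\in C(\overline D)$.
\item If $z\in C(\overline D)$ satisfies $P_\lambda z\le0$ classically in $D$
and $z\le0$ on $\Gamma$, then $z\le0$ in $D$.
\end{itemize}

Comparison with constants gives $0\le z_\lambda\le1$. For $\mu>\lambda$ we have
$P_\lambda z_\mu=(\lambda-\mu)gz_\mu\le0$, so $z_\mu\le z_\lambda$. Thus
$z_\lambda(x)$ is monotone, hence Borel, in $\lambda$. Finally,
$\ell=e^{c\sqrt\lambda(x_1-\rho)}$ is at most $1$ on $\Gamma$, and
\[
 P_\lambda\ell\le(-a_{11}c^2\lambda+Cc\sqrt\lambda+C\lambda)\,\ell\le0
 \qquad(\lambda\ge1)
\]
for a large fixed $c$. Hence $z_\lambda(0)\ge e^{-c\rho\sqrt\lambda}$, and
$v=hz_\lambda/z_\lambda(0)$ is a profile of order $1$ on any $Q_r\subset D$.
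\end{proof}

\section{Proof of Theorem \ref{thm:main}: low frequencies}\label{sec:low}

By \eqref{positive}, the operator $L_2$ on $C_0^\infty(Q)$ has a self-adjoint
extension $B\ge1$ in $L^2(Q)$, its Friedrichs extension. Let
$E_\lambda=\mathbf 1_{(-\infty,\lambda]}(B)$. We refer to \cite{Yos} for this
extension, the spectral theorem and the closed graph theorem. Functions on $Q$
are extended by zero, and $\norm{u}_{H^s}=\norm{\jxi^s\hat u}$. Fix any
$\tau>A$.

\begin{lem}[Smoothing]\label{lem:smooth}
There is an open neighborhood $V\subset Q$ of $0$ such that, for every
$\chi\in C_0^\infty(V)$ and every $s>0$,
\begin{equation}\label{smooth}
 \norm{\chi e^{-\tau B^\gamma}f}_{H^s}\le C_{s,\chi}\norm{f},
 \qquad f\in L^2(Q).
\end{equation}
\end{lem}

\begin{proof}
Definition~\ref{def:hypo} provides an open neighborhood $U\times V$ of the
origin on which every solution of $Lw=0$ in $Q_r\times Q$ is smooth.

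Put $\sigma(x,\lambda)=v(x,\lambda)e^{-\tau\lambda^\gamma}$. By \eqref{growth},
both $\sigma$ and $\lambda\sigma$ are bounded. Given $f\in L^2(Q)$, set
\[
 w(x)=\sigma(x,B)f,\qquad\text{so that}\qquad w(0)=e^{-\tau B^\gamma}f .
\]
The map $w:Q_r\to L^2(Q)$ is bounded, and it is continuous by dominated
convergence. In particular $w\in L^2(Q_r\times Q)$. Let
$\phi\in C_0^\infty(Q_r)$ and $\psi\in C_0^\infty(Q)$ be real. Then
$L^*(\phi\psi)=(L_1^*\phi)\psi+g\phi\,B\psi$, so the spectral theorem, Fubini's
theorem and \eqref{profile} give
\[
 \bigl(w,L^*(\phi\psi)\bigr)
 =\int_{[1,\infty)}\Bigl(\int_{Q_r}\sigma(x,\lambda)\,
   (L_1^*+\lambda g)\phi\,dx\Bigr)\,d(E_\lambda f,\psi)=0 .
\]
The products $\phi\psi$ span a dense subspace of $C_0^\infty(Q_r\times Q)$.
Hence $Lw=0$, and $w$ agrees almost everywhere on $U\times V$ with a smooth
function $W$.

The maps $x\mapsto\chi w(x)$ and $x\mapsto\chi W(x,\cdot)$ are continuous from
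$U$ to $L^2$ and agree for almost every $x$, so they agree at $x=0$. Thus
$\chi e^{-\tau B^\gamma}f\in C_0^\infty(V)$ for every $f$. The operator
$\chi e^{-\tau B^\gamma}$ therefore maps $L^2(Q)$ into $H^s(\R^m)$. Its graph
is closed because it is bounded into $L^2$, and the closed graph theorem gives
\eqref{smooth}.
\end{proof}

Taking $f=e^{\tau B^\gamma}E_\lambda u$ in \eqref{smooth}, we obtain the
low-frequency bound
\begin{equation}\label{low}
 \norm{\chi E_\lambda u}_{H^s}\le C_{s,\chi}\,e^{\tau\lambda^\gamma}\norm{u},
 \qquad u\in L^2(Q),\quad\lambda>0 .
\end{equation}

\section{Proof of Theorem \ref{thm:main}: high frequencies}\label{sec:high}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $V$ be as in Lemma~\ref{lem:smooth}, let $K\subset V$ be compact, and let
$\eps>0$. Choose $\chi\in C_0^\infty(V)$ with $0\le\chi\le1$ and $\chi=1$ on
$K$. Put
\[
 s=2\tau\eps^{-\gamma},\qquad
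 Z_\lambda=\{\xi\in\R^m:(\log\jxi)^{2p}>\eps\lambda\}.
\]
On $Z_\lambda$ we have $\log\jxi>(\eps\lambda)^\gamma$, and hence
$\jxi^{-s}\le e^{-2\tau\lambda^\gamma}$.

For $u\in C_0^\infty(K)$ and $\lambda>0$, write
$u=\chi E_\lambda u+\chi(1-E_\lambda)u$. Apply \eqref{low} to the first term
and Plancherel's theorem to the second:
\begin{equation}\label{tails}
 \norm{\hat u}_{L^2(Z_\lambda)}
 \le C_{s,\chi}\,e^{-\tau\lambda^\gamma}\norm{u}+\norm{(1-E_\lambda)u}.
\end{equation}
By Tonelli's theorem,
\begin{align*}
 \int_0^\infty\norm{\hat u}_{L^2(Z_\lambda)}^2\,d\lambda
   &=\eps^{-1}\norm{(\log\jxi)^p\hat u}^2,\\
 \int_0^\infty\norm{(1-E_\lambda)u}^2\,d\lambda
   &=\int_{[1,\infty)}\mu\,d\norm{E_\mu u}^2=(Bu,u)=(L_2u,u).
\end{align*}
Squaring \eqref{tails} and integrating in $\lambda$ therefore gives
\[
 \norm{(\log\jxi)^p\hat u}^2\le 2\eps\,(L_2u,u)
 +\Bigl(2\eps\,C_{s,\chi}^2\int_0^\infty e^{-2\tau\lambda^\gamma}d\lambda\Bigr)
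 \norm{u}^2 .
\]
The last integral is finite because $\gamma>0$. Replacing $\eps$ by $\eps/2$
yields \eqref{superlog}.
\end{proof}

\begin{rem}[Lower regularity]
The argument also covers the finite regularity variant discussed in
\cite{AK26}. Suppose that \eqref{growth} holds with $A=c_0r$ for all small $r$.
In place of hypoellipticity, suppose that for one $s>0$, one neighborhood $V$
and all small $r$, every $L^2$ solution of $Lw=0$ in $Q_r\times Q$ lies in
$H^{s+n/2}_{\mathrm{loc}}(Q_r\times V)$. By the trace theorem
$H^{s+n/2}(\R^{n+m})\subset C(\R^n;H^s(\R^m))$, the proof of
Lemma~\ref{lem:smooth} with $r<\tau/c_0$ gives \eqref{smooth} for this $s$ and
every $\tau>0$. One then solves $s=2\tau\eps^{-\gamma}$ for $\tau$ instead of
$s$.
\end{rem}

\appendix

\section{The normalization of $L_2$}\label{app}

Adding a constant to $L_2$ shifts the range of $\lambda$ on which a profile is
given. One may therefore ask whether Theorem~\ref{thm:main} remains true when
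the profile belongs to a decomposition \eqref{L} that has not been normalized.
It does, because \eqref{positive} then holds automatically on a smaller cube.

\begin{prop}
Do not assume \eqref{positive}. If $L$ is hypoelliptic near the origin and has
a spectral profile, then \eqref{positive} holds on $Q=(-\rho,\rho)^m$ for all
small $\rho$.
\end{prop}

\begin{proof}
Suppose first that $(b_{jk}(0))\ne0$, say $b_{11}(0)>0$. For small $\rho$, the
vector field $(y_1b_{1k})_{k=1}^m$ has divergence at least $b_{11}(0)/2$ on
$Q$. Integration by parts and the Cauchy--Schwarz inequality give
\[
 \tfrac12b_{11}(0)\norm{u}^2
 \le-2\,\mathrm{Re}\int y_1\bar u\sum_k b_{1k}\partial_ku
 \le C\rho\,\norm{u}\,\bigl((L_2-b_0)u,u\bigr)^{1/2}
\]
for $u\in C_0^\infty(Q)$. Since $b_0$ is bounded near $0$, this implies
\eqref{positive} for small $\rho$.

It remains to exclude $(b_{jk}(0))=0$. In that case nonnegativity forces
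$\nabla b_{jk}(0)=0$, so $L_2\delta_0=\mu\delta_0$ with $\mu=b_0(0)$. Put
$P=L_1+\mu g$. We will find a bounded function $H$ near $0$ with $PH=0$ and
$H>0$ almost everywhere. Then $H(x)\delta_0(y)$ is a null solution of $L$ that
is smooth in no neighborhood of the origin, a contradiction.

For $j=1,2$ let $v_j=\mathrm{Re}\,v(\cdot,j)$, so that $v_j(0)=1$ and
$Pv_j=(\mu-j)gv_j$. Set $\kappa=\frac12v_1+M(v_1-v_2)$ with $M=2|\mu-1|+1$.
Then $P\kappa-|Pv_1|$ equals $g$ times a continuous function whose value at $0$
is $\frac12(\mu-1)+M-|\mu-1|>0$. On a small box $U\Subset Q_r$ around $0$ we
thus have
\[
 0<\kappa<v_1,\qquad P\kappa\ge|Pv_1| .
\]

We now use the standard proof of Kato's inequality. For real
$\phi\in C_0^\infty(U)$ and $\eta>0$, let
$\phi_\eta=\sqrt{\phi^2+\eta^2}-\eta\in C_0^\infty(U)$. The chain rule,
convexity and $(a_{jk})\ge0$ give $P^*\phi_\eta\le|P^*\phi|+\eta|P^*1|$.
Multiply by $\kappa$, integrate, and let $\eta\to0$ to get
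\[
 \Bigl|\int_U\phi\,Pv_1\Bigr|\le\int_U|\phi|\,P\kappa
 \le\int_U\kappa\,|P^*\phi| .
\]
So $P^*\phi\mapsto\int\phi\,Pv_1$ is a well-defined functional of norm at most
$1$ on a subspace of the real space $L^1(U,\kappa\,dx)$. By the Hahn--Banach
theorem there is a real function $\zeta$ with $|\zeta|\le\kappa$ and
$P\zeta=Pv_1$. Take $H=v_1-\zeta$.
\end{proof}

\end{document}
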